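\documentclass[12pt,reqno,sort]{elsarticle}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\ov}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ZZ}{\mathsf{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\Cen}{\mathbf{C}}
\newcommand{\Zen}{\mathbf{Z}}
\newcommand{\Fit}{\mathbf{F}}
\newcommand{\Lay}{\mathbf{E}}
\newcommand{\Op}{\mathbf{O}}
\newcommand{\Alt}{\mathrm{A}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calV}{\mathcal{V}}
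\newcommand{\calA}{\mathcal{A}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{frontmatter}
\title{Skew-morphisms and cyclic factorizations of finite groups without the Hall condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A structure theorem is given, modulo the core of $H$, for all finite groups $G=HK$ with $K$ cyclic. It removes the assumption that $H$ is a Hall subgroup from a theorem of Di, Guo and Li. The nonabelian chief factors and the layer are determined, and the quotient by the normal closure of $K$ is shown to be supersolvable. Each of these three statements has a converse; in particular, every finite supersolvable group occurs as such a quotient. As an application, products of a solvable group and a cyclic group are classified modulo the solvable radical.
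\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $H$ be a finite group. A permutation $\rho$ of $H$ which fixes the identity is a {\it skew-morphism} if there is a function $\pi\colon H\to\mathbb Z$ with
\[\rho(gh)=\rho(g)\rho^{\pi(g)}(h)\quad\mbox{for all $g,h\in H$}.\]
These permutations go back to work of Jajcay and \v Sir\'a\v n \cite{JS} on regular Cayley maps. They correspond to {\it skew products}, that is, to factorizations $G=HK$ in which $K=\la\rho\ra$ is core-free and $H\cap K=1$, see \cite{CJT}. We work with a slightly wider notion.

\begin{definition}
A {\it cyclic factorization} of a finite group $G$ is a factorization $G=HK$ with $K$ cyclic, and its {\it degree} is $n=|G:H|$. A {\it c-group} is a finite permutation group with a regular cyclic subgroup.
\end{definition}

If $N$ is the core of $H$ in a cyclic factorization $G=HK$, then $G/N$ is a c-group of degree $n$. Conversely, any extension of any finite group $N$ by a c-group arises in this way. So a general description of cyclic factorizations is a description of $G/N$.

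Such descriptions are known under additional hypotheses. Primitive c-groups are listed in \cite{Jones,Li}, and quasiprimitive, almost simple and innately transitive ones in \cite{LP}. Skew products are treated in \cite{BCV} for monolithic $H$, and in \cite{CDL} for nonabelian characteristically simple $H$. Permutation groups with a regular abelian Hall subgroup are studied in \cite{DLS}. Our starting point is a theorem of Di, Guo and Li \cite[Theorem~1.3]{DGL}, applied to maps in \cite{DGL,DGL2}: if $H$ is a Hall subgroup of $G$, then
\begin{equation}\label{eq:Hall}
G=N.(T_1\times\dots\times T_r\times K_0).\calO,
\end{equation}
where the $T_i$ are simple groups from a short list, $K_0$ is cyclic, and $\calO\le\Out(T_1)\times\dots\times\Out(T_r)\times\Aut(K_0)$.

The purpose of this paper is to drop all assumptions on $H$. Then \eqref{eq:Hall} fails in several ways. The group $\GL(d,q)$ is a c-group on nonzero vectors, so quasisimple groups appear. A wreath product of c-groups is a c-group, so simple factors may be repeated, and may lie anywhere in a chief series. The quasisimple groups that we need are the following.

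\begin{hypothesis}\label{hypo}
The triple $(L,e,t)$ is as in a row of the table below, where in the second row $d\ge2$ and $(d,q)\ne(2,2),(2,3)$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|ccc|}
\hline
L & e & t\\ \hline
\Alt_m,\ m\ge5 & m & 1\\
\SL(d,q)/\ZZ_{\gcd(d,(q-1)/t)} & (q^d-1)/(q-1) & \mbox{a divisor of $q-1$}\\
\SL(3,2) & 7 & 2\\
\PSL(2,11) & 11 & 1\\
\Mat_{11} & 11 & 1\mbox{ or }2\\
\Mat_{23} & 23 & 1\\ \hline
\end{array}
\]
\end{hypothesis}

The multiplicities of the simple factors are read off from a set of integers. A {\it divisor lattice} for $n$ is a set $\calD$ of divisors of $n$ which contains $1$ and $n$ and is closed under $\gcd$ and $\lcm$. For $a\in\calD$, let $k(a)$ be the least common multiple of the proper divisors of $a$ in $\calD$, with $k(1)=1$, and put
\[e(a)=a/k(a),\qquad I=\{a\in\calD\mid e(a)>1\}.\]
The members of $I$ are called {\it irreducible}. Given permutation groups $P(a)$ on $\ZZ_{e(a)}$ for $a\in I$, their {\it generalized wreath product} \cite{BPRS} is the group of all permutations of $\prod_{a\in I}\ZZ_{e(a)}$ which act on each coordinate $a$ by an element of $P(a)$ depending only on the coordinates indexed by proper divisors of $a$.

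For a cyclic factorization $G=HK$, the set $\calD=\{|G:X|\mid H\le X\le G\}$ is a divisor lattice, and each $a\in\calD$ is the index of a unique overgroup $X_a$ of $H$ (see Section~\ref{sec:2}). For $a\in I$, let $P(a)$ be the group induced by $X_{k(a)}$ on the cosets of $X_a$ in $X_{k(a)}$. It is a primitive c-group of degree $e(a)$, and we denote its socle by $T(a)$. Recall that the {\it layer} $\Lay(X)$ of a group $X$ is the product of its {\it components}, the subnormal quasisimple subgroups.

\begin{theorem}\label{thm:main}
Let $G=HK$ be any cyclic factorization, of degree $n$. Let $N$ be the core of $H$, use bars for images in $G/N$, and let $R$ be the normal closure of $\ov K$ in $\ov G$. Write $G=N.R.\calO$. Then the following hold.
\begin{itemize}
\item[\rm(1)] $\ov G$ embeds in the generalized wreath product of the groups $P(a)$, $a\in I$. The nonabelian factors in a chief series of $\ov G$ are exactly the groups $T(a)^{k(a)}$, one for each $a\in I$ with $P(a)$ nonsolvable.

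\item[\rm(2)] $\Lay(\ov G)=M_1\times\dots\times M_r\le R$ for some $r\ge0$, where $M_i=L_i^{k_i}$ is normal in $\ov G$, and $K$ permutes its $k_i$ factors transitively. Here
\[|\ov K:\Cen_{\ov K}(M_i)|=e_ik_i,\qquad |M_i:M_i\cap\ov H|=e_it_i,\]
the triples $(L_i,e_i,t_i)$ satisfy Hypothesis~$\ref{hypo}$, and for all $i$ and all $j\ne i$,
\begin{equation}\label{eq:num}
e_it_ik_i\mid n,\qquad \gcd\Bigl(e_i,\frac{n}{e_it_ik_i}\Bigr)=1,\qquad e_ik_ie_jt_j\mid n.
\end{equation}
Moreover, $e_1,\dots,e_r$ are pairwise coprime.

\item[\rm(3)] Every abelian chief factor of $\ov G$ is a cyclic $K$-module, and $\calO$ is supersolvable.
\end{itemize}
\end{theorem}

The generalized wreath product has order $\prod_{a\in I}|P(a)|^{k(a)}$. So by part~(1), $\ov G$ is the whole of it whenever all the $P(a)$ are nonabelian simple.

The embedding in part~(1) is an instance of a general embedding theorem of Anagnostopoulou-Merkouri, Bailey and Cameron \cite{ABC}; the content of part~(1) is that no nonabelian composition factor is lost. The closest earlier result is due to K\"onig, Neftin and Rosenberg \cite{KNR}. They give a criterion for a block kernel to be large, and deduce the corresponding statement for monodromy groups of compositions of indecomposable polynomials with nonsolvable monodromy. Nonsolvable block kernels of c-groups are also analysed in \cite{Konig}, \cite[Section~4]{MP} and \cite[Lemma~28]{Zhang}, and we follow these works in writing the socle of a kernel as a product of diagonal subgroups.

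Our second theorem shows that each part of Theorem~\ref{thm:main} is exact.

\begin{theorem}\label{thm:converse}
In the notation of Theorem~$\ref{thm:main}$, each of the following is realized by a cyclic factorization with $N=1$:
\begin{itemize}
\item[\rm(1)] any divisor lattice $\calD$, together with any primitive c-groups $P(a)$ of degree $e(a)$, $a\in I$;
\item[\rm(2)] any triples $(L_i,e_i,t_i)$ in Hypothesis~$\ref{hypo}$, together with any positive integers $n,k_1,\dots,k_r$ satisfying \eqref{eq:num};
\item[\rm(3)] any finite supersolvable group $\calO$; here $G=HK$ may be taken to be a skew product.
\end{itemize}
\end{theorem}

We do not list the solvable sections of $\ov G$ up to isomorphism. By Theorem~\ref{thm:converse}\,(3), such a list would contain all finite $p$-groups. However, a closed form like \eqref{eq:Hall} survives under a hypothesis much weaker than the Hall condition.

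\begin{theorem}\label{thm:subnormal}
In Theorem~$\ref{thm:main}$, assume that every subnormal subgroup of $G$ contained in $H$ lies in $N$. Then
\[R=(L_1\times\dots\times L_r)\ov K,\quad\mbox{and}\quad \calO\le\calO_1\times\dots\times\calO_r\times\Aut(K_0)\ \mbox{is abelian},\]
where
\begin{itemize}
\item[\rm(i)] each $L_i$ is normal in $\ov G$ and belongs to a triple $(L_i,e_i,t_i)$ of Hypothesis~$\ref{hypo}$, with $(d,q)=(2,3)$ now allowed, and the $e_i$ are pairwise coprime;
\item[\rm(ii)] $K_0$ is the subgroup of index $e_1\cdots e_r$ in $\ov K$; it is normal in $\ov G$ and centralizes each $L_i$;
\item[\rm(iii)] $\calO_i$ is a cyclic section of $\Out(L_i/\Zen(L_i))$.
\end{itemize}
\end{theorem}

Hall subgroups satisfy this hypothesis, and \eqref{eq:Hall} is recovered in Remark~\ref{rem:Hall}.

When $H$ is a solvable Hall subgroup, $G$ has at most three nonabelian composition factors \cite[Corollary~1.7]{DGL}. For arbitrary solvable $H$ the answer is as follows.

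\begin{corollary}\label{cor:solvable}
A group $X$ is the quotient by the solvable radical of some group $G=HK$, with $H$ solvable and $K$ cyclic, if and only if
\[\PGL(d_1,q_1)\times\dots\times\PGL(d_r,q_r)\le X\le\PGaL(d_1,q_1)\times\dots\times\PGaL(d_r,q_r),\]
where $r\ge0$, each $(d_i,q_i)$ is $(3,2)$, $(3,3)$ or $(2,q)$ with $q\ge4$, and the numbers $(q_i^{d_i}-1)/(q_i-1)$ are pairwise coprime.
\end{corollary}

Here $r$ is unbounded, as one sees by taking $(d_i,q_i)=(2,2^{2^i})$.

Finally, we return to the Hall case. Call nonabelian simple groups $T_1,\dots,T_r$ a {\it Hall family} if each $T_i$ has a cyclic factorization $T_i=H_iK_i$ of degree $e_i>1$ with $H_i$ a Hall subgroup, and $\gcd(|T_i|,e_j)=1$ for $i\ne j$. Problem~1.5 of \cite{DGL} asks about Hall families of linear groups whose smallest member has bounded order. It turns out that such a bound does not restrict $r$.

\begin{proposition}\label{prop:extend}
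The group $\PSL(2,2^f)$ with $f\ge3$ odd lies in no Hall family of length greater than $1$. Every Hall family not containing such a group extends to Hall families of arbitrary length, by adjoining groups $\PSL(3,q)$ with $q$ an arbitrarily large prime.
\end{proposition}

\section{Cyclic factorizations and their normal structure}\label{sec:2}

This section contains the proofs of Theorems~\ref{thm:main} and \ref{thm:subnormal} and of Corollary~\ref{cor:solvable}. They depend on the classification of finite simple groups through the following list.

\begin{theorem}[\cite{Jones,Li}]\label{thm:primitive}
A primitive c-group $P$ of degree $e>1$ is one of the following:
\begin{itemize}
\item[\rm(i)] $\ZZ_e\le P\le\AGL(1,e)$ with $e$ prime, or $P=\Sym_4$ with $e=4$;
\item[\rm(ii)] $P=\Sym_e$, or $P=\Alt_e$ with $e$ odd, where $e\ge5$;
\item[\rm(iii)] $\PGL(d,q)\le P\le\PGaL(d,q)$, acting on the $e=(q^d-1)/(q-1)$ projective points, where $d\ge2$ and $(d,q)\ne(2,2),(2,3)$;
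\item[\rm(iv)] $(P,e)=(\PSL(2,11),11)$, $(\Mat_{11},11)$ or $(\Mat_{23},23)$.
\end{itemize}
\end{theorem}

In cases (ii)--(iv), $P$ is almost simple, and its quotient by the socle is metacyclic.

The statements to be proved concern only $G/N$, so we assume throughout this section that $N=1$. We identify the cosets of $H$ with $\ZZ_n$, in such a way that $H$ is the stabilizer of $0$ and $K$ is generated by
\[c\colon z\mapsto z+1.\]
For $m\mid n$, let $K[m]$ be the subgroup of $K$ of order $m$.

A $K$-invariant partition of $\ZZ_n$ is the partition into residue classes modulo a divisor of $n$. Hence $\calD$ is the set of those $m\mid n$ for which $G$ preserves congruence modulo $m$, and $X_m$ is the stabilizer of the block $m\ZZ_n$. Meets and joins of invariant partitions are invariant, so $\calD$ is a divisor lattice. For $m\in\calD$, let $G_{(m)}$ be the kernel of the action of $G$ on $\ZZ_m$. Then
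\[G_{(m)}\cap K=K[n/m],\qquad G_{(m)}\cap G_{(m')}=G_{(\lcm(m,m'))}.\]
The orbits of any normal subgroup of $G$ are the classes modulo some member of $\calD$.

For $a\in I$, no member of $\calD$ lies strictly between $k(a)$ and $a$ in the divisibility order, so $P(a)$ is primitive. We write the elements of $\ZZ_a$ as $x+k(a)y$, with $0\le x<k(a)$ and $y\in\ZZ_{e(a)}$. Taking $x=0$ makes $P(a)$ a group on $\ZZ_{e(a)}$ containing $y\mapsto y+1$. These coordinates also define an action of $P(a)\wr\Sym_{k(a)}$ on $\ZZ_a$.

\begin{lemma}\label{lem:lattice}
Let $\calD$ be a divisor lattice and $m\in\calD$. Let $a_1<\dots<a_s$ be the members of $I$ dividing $m$, and put $m_0=1$ and $m_j=\lcm(a_1,\dots,a_j)$.
\begin{itemize}
\item[\rm(i)] $\gcd(m_{j-1},a_j)=k(a_j)$ for each $j$, and $m=m_s=e(a_1)\cdots e(a_s)$.
\item[\rm(ii)] If $a,b\in I$ and neither divides the other, then $\gcd(e(a),e(b))=1$.
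\end{itemize}
\end{lemma}

\begin{proof}
By induction, each member of $\calD$ is the least common multiple of its irreducible divisors. Thus $m=m_s$ and $k(a_j)\mid m_{j-1}$. For $i<j$, the number $\gcd(a_i,a_j)$ is a proper divisor of $a_j$ in $\calD$, and so divides $k(a_j)$. Hence $\gcd(m_{j-1},a_j)=k(a_j)$ and $m_j=m_{j-1}e(a_j)$, which gives (i).

In (ii), $g=\gcd(a,b)$ divides both $k(a)$ and $k(b)$. So $e(a)$ and $e(b)$ divide the coprime numbers $a/g$ and $b/g$, respectively.
\end{proof}

\begin{lemma}\label{lem:embed}
Let $\calD$ be a divisor lattice for $n$, and let $P(a)$ be a permutation group on $\ZZ_{e(a)}$ for each $a\in I$. Their generalized wreath product may be identified with the group $W$ of all permutations of $\ZZ_n$ which induce an element of $P(a)\wr\Sym_{k(a)}$ on $\ZZ_a$ for every $a\in I$. If $\calD$ and the $P(a)$ are those of $G$, then $G\le W$.
\end{lemma}

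\begin{proof}
For $z\in\ZZ_n$, let $y_a(z)$ be the $y$-coordinate of its image in $\ZZ_a$. By induction on $m\in\calD$, the residue of $z$ modulo $m$ determines, and is determined by, the values $y_a(z)$ with $a\mid m$. By Lemma~\ref{lem:lattice}\,(i), the map $z\mapsto(y_a(z))_{a\in I}$ is therefore a bijection from $\ZZ_n$ to $\prod_a\ZZ_{e(a)}$. Under it, the coordinates indexed by proper divisors of $a$ correspond to the residue modulo $k(a)$. This gives the first statement.

Now let $g\in G$, $a\in I$ and $k=k(a)$. Suppose that $g$ maps the class of $x$ modulo $k$ to that of $x'$, where $0\le x,x'<k$. Then $c^xgc^{-x'}$ lies in $X_k$, and induces some $u\in P(a)$. Thus $(x+ky)^g=x'+ky^u$ in $\ZZ_a$ for all $y$, and so $g\in W$.
\end{proof}

The next lemma is what rules out diagonal subgroups; compare \cite[Lemma~3]{Konig}.

\begin{lemma}\label{lem:selfcent}
Let $P$ be a nonsolvable primitive group with socle $T$ and a regular cyclic subgroup $C$. Then $C$ is self-centralizing in $\Aut(T)$.
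\end{lemma}

\begin{proof}
Let $e=|C|$. Since $C$ is self-centralizing in $\Sym_e$, we need only consider automorphisms of $T$ which are not induced by $\Sym_e$. By Theorem~\ref{thm:primitive}, these exist in three cases. If $(T,e)=(\Alt_6,6)$, they map a $6$-cycle to an element of a different cycle type. If $(T,e)=(\PSL(2,11),11)$, we use the fact that a subgroup of order $11$ is self-centralizing in $\PGL(2,11)$.

In the last case, $T=\PSL(d,q)$ with $d\ge3$, and the automorphisms in question are correlations of the projective space. Suppose that a correlation $\delta$ commutes with $C$. Label the points by $\ZZ_e$ so that $C$ acts by translations, and let $D$ be the hyperplane $0^\delta$. Then the hyperplanes are the sets $x^\delta=D+x$. Let $v$ be the point $D^\delta$. As $\delta$ preserves incidence, $x\in D$ if and only if $v\in D+x$. So $D=v-D$, and every map $z\mapsto w-z$ permutes the hyperplanes and is a collineation.

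Let $\ell$ be a line through $0$, let $0\ne x\in\ell$, and choose a third point $y\in\ell$. Each of the collineations $z\mapsto y-z$ and $z\mapsto x+y-z$ interchanges two points of $\ell$, and so fixes $\ell$. Their product is $z\mapsto z+x$. Hence $\ell$ is a subgroup of $\ZZ_e$ of order $q+1$. There is at most one such subgroup, whereas there are several lines through $0$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:kernel}
Let $a\in I$ with $P(a)$ nonsolvable. Then the subgroup $T(a)^{k(a)}$ of $P(a)\wr\Sym_{k(a)}$ is a minimal normal subgroup of $G/G_{(a)}$, with trivial centralizer.
\end{lemma}

\begin{proof}
Passing to the action on $\ZZ_a$, we may assume that $a=n$. Write $P,T,k,e$ for $P(a),T(a),k(a),e(a)$, and let $B=k\ZZ_n$.

The group $G_{(k)}\le P^k$ contains $K[e]$. Its projection to each coordinate is thus a nontrivial normal subgroup of $P$, and contains $T$. So the last term $S$ of its derived series is a subdirect subgroup of $T^k$. By Scott's lemma \cite[p.~328]{Scott}, $S$ is a direct product of full diagonal subgroups, each isomorphic to $T$, whose supports partition $\ZZ_n$. This partition is $G$-invariant, so it consists of the classes modulo some divisor $l$ of $k$.

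Suppose that $\Cen_G(S)\ne1$. Its orbits are then the classes modulo a proper divisor of $n$ in $\calD$, and this divisor divides $k$. So some element of $\Cen_G(S)$ maps $0$ to $k$. This element fixes $B$, and induces on it a nontrivial element of $P$ centralizing $T$, which is impossible. Therefore $\Cen_G(S)=1$.

Let $S_0$ be the factor of $S$ with support $l\ZZ_n$. It is normalized by $K[n/l]$. Restriction to $B$ identifies $S_0$ with $T$, and $K[e]$ then induces on $S_0$ a regular cyclic subgroup of $P\le\Aut(T)$. By Lemma~\ref{lem:selfcent}, the abelian group $K[n/l]\ge K[e]$ induces the same group of order $e$. Hence $K[k/l]$ centralizes $S_0$. It also centralizes the $K$-conjugates of $S_0$, which generate $S$. Thus $l=k$ and $S=T^k$. Since $K$ permutes the factors transitively, $S$ is minimal normal.
\end{proof}

\begin{lemma}\label{lem:chief}
The nonabelian factors in a chief series of $G$ are the groups $T(a)^{k(a)}$, one for each $a\in I$ with $P(a)$ nonsolvable, and the factor belonging to $a$ has centralizer $G_{(a)}$. The abelian factors are cyclic $K$-modules.
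\end{lemma}

\begin{proof}
By the Jordan--H\"older theorem for groups with operators, it suffices to consider one chief series. Apply Lemma~\ref{lem:lattice} with $m=n$, and refine the series
\[G=G_{(m_0)}>G_{(m_1)}>\dots>G_{(m_s)}=1.\]
The inclusions are strict, as is seen by intersecting with $K$. Fix $j$, and put $a=a_j$, $P=P(a)$ and $k=k(a)$. We have $G_{(m_j)}=G_{(m_{j-1})}\cap G_{(a)}$ and $k\mid m_{j-1}$. So $G_{(m_{j-1})}/G_{(m_j)}$ is $G$-isomorphic to a nontrivial normal subgroup $Y$ of $G/G_{(a)}$ which lies in the base group $P^k$.

Intersect $Y$ with the $k$th direct powers of the terms of a chief series of $P$. This gives a $G$-invariant series of $Y$. If $P$ is nonsolvable, then by Lemma~\ref{lem:kernel} the bottom factor is $T(a)^k$, a chief factor with centralizer $G_{(a)}$. Every other factor, and every factor if $P$ is solvable, is a $G$-submodule of $V^k$ for an abelian chief factor $V$ of $P$.

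By Theorem~\ref{thm:primitive}, either $V$ has prime order, or $P=\Sym_4$ and $V=\ZZ_2^2$. In both cases $V$ is a cyclic module for the cycle $y\mapsto y+1$. Now $c$ permutes the $k$ copies of $V$ cyclically, and $c^k$ acts on each of them as this cycle. So $V^k$ is a cyclic $K$-module, that is, a cyclic module over the principal ideal domain $\FF_p[x]$ with $x$ acting as $c$, for some prime $p$. All sections of such a module are cyclic.
\end{proof}

We turn to the components.

\begin{lemma}\label{lem:component}
Let $L$ be a component of $G$, and let $M$ be its normal closure. Then $\Cen_G(M)=G_{(a)}$ for some $a\in I$. With $e=e(a)$ and $k=k(a)$, we have $M=L^k$, and the $k$ factors have disjoint supports and are permuted transitively by $K$. The orbits of $M$ have length $et$, where $(L,e,t)$ satisfies Hypothesis~$\ref{hypo}$, and
\[etk\mid n,\qquad\gcd(e,n/etk)=1,\qquad |\Zen(L)|\ \mbox{divides}\ e.\]
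\end{lemma}

\begin{proof}
The group $M/\Zen(M)$ is a nonabelian chief factor, and its centralizer is $\Cen_G(M)$ because $M$ is perfect. By Lemmas~\ref{lem:kernel} and \ref{lem:chief}, there is $a\in I$ such that $\Cen_G(M)=G_{(a)}$ and $M$ induces $T^k$ on $\ZZ_a$, where $T=T(a)$. In particular, $K[n/a]$ centralizes $M$. Replacing $L$ by a conjugate, we may assume that it induces the factor of $T^k$ supported on $k\ZZ_a$.

An element of $M$ which fixes a class modulo $a$ centralizes the regular abelian group $K[n/a]$ on that class, and so acts on it as an element of $K[n/a]$. As $L$ is perfect, it follows that $L$ fixes every point outside $k\ZZ_n$. So the conjugates of $L$ have disjoint supports, they are permuted transitively by $K$, and $M=L^k$.

Let $J$ and $J_0$ be the stabilizers in $L$ of the class $a\ZZ_n$ and of the point $0$. By the previous paragraph, $J_0\lhd J$, and $J/J_0$ is cyclic of some order $t$ dividing $n/a$. Since $|L:J|=e$, the orbits of $M$ have length $et$, and are the orbits of $K[et]$. The orbit of $0$ meets every class modulo $a$ inside $k\ZZ_n$. Hence $LK[n/a]$ is transitive on $k\ZZ_n$, and $K[et]K[n/a]=K[n/k]$. Comparing orders gives $\gcd(et,n/ek)=t$, that is, $\gcd(e,n/etk)=1$.

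An element $z\in\Zen(L)$ lies in $J$, and agrees on $a\ZZ_n$ with some $u\in K[n/a]$. Both $z$ and $u$ centralize $LK[n/a]$, so they agree on all of $k\ZZ_n$. Consequently,
\begin{equation}\label{eq:centre}
\Zen(L)\cap J_0=1,\quad\mbox{and $c^k$ centralizes $\Zen(L)$}.
\end{equation}
Thus $\Zen(L)$ is cyclic. The transfer $L\to J/J_0$ is trivial, and it maps $z\in\Zen(L)$ to $z^eJ_0$. Therefore $|\Zen(L)|$ divides $e$.

It remains to identify $L$ and $t$. We go through Theorem~\ref{thm:primitive}, using $J'\le J_0$ and the Schur multipliers in \cite[Theorem~5.1.4]{KL}. We regard $\Alt_5$ as $\PSL(2,4)$.

Let $T=\Alt_e$ with $e\ge6$. The multiplier has order $2$, or order $6$ if $e=6$ or $7$. The preimage of $\Alt_{e-1}$ in $2.\Alt_e$ is perfect. So an involution of $\Zen(L)$ would lie in $J'$, contrary to \eqref{eq:centre}. If $|\Zen(L)|=3$, then $e=6$, and $c^k$ induces a $6$-cycle on $T$. But the odd elements of $\Sym_6$ invert the centre of $3.\Alt_6$ (see \cite{Atlas}), again contrary to \eqref{eq:centre}. Thus $L=\Alt_e$, and $t=1$ as $\Alt_{e-1}$ is perfect.

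Let $(T,e)$ be as in Theorem~\ref{thm:primitive}\,(iv). The multiplier has order coprime to $e$, so $L=T$. Then $J=\Alt_5$, $\Mat_{10}$ or $\Mat_{22}$, and $t=1$, $t\le2$ or $t=1$, respectively.

Finally, let $T=\PSL(d,q)$ act on projective points, with $q$ a power of the prime $p$. We have $p\nmid e$, and the $p'$-part of the multiplier is $\Zen(\SL(d,q))$. So $L$ is a quotient of $\SL(d,q)$. If $(d,q)=(3,2)$, then $J=\Sym_4$ and $t\le2$. Otherwise, the stabilizer $q^{d-1}{:}\GL(d-1,q)$ of a $1$-space $\la v\ra$ in $\SL(d,q)$ has the stabilizer of $v$ as its derived subgroup. Hence $t\mid q-1$, and the preimage of $J_0$ in $\SL(d,q)$ is the stabilizer of the set $Uv$, where $U$ has index $t$ in $\FF_q^\times$. By \eqref{eq:centre}, the kernel of $\SL(d,q)\to L$ consists of the scalars of determinant $1$ in $U$, and there are $\gcd(d,(q-1)/t)$ of these.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
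Part~(1) and the first statement of part~(3) are contained in Lemmas~\ref{lem:embed} and \ref{lem:chief}. A chief factor of $G$ above $R$ is centralized by $K$. It is abelian, because $K\not\le G_{(a)}$ for $a\in I$. Being a cyclic $K$-module with trivial action, it has prime order. Thus $\calO$ is supersolvable, and in particular $\Lay(G)\le R$.

Let $M_1,\dots,M_r$ be the distinct normal closures of the components, and let $a_i,e_i,k_i,t_i$ be given by Lemma~\ref{lem:component}. Then $|K:\Cen_K(M_i)|=a_i=e_ik_i$ and $|M_i:M_i\cap H|=e_it_i$, and the first two conditions in \eqref{eq:num} hold. For $j\ne i$ we have $M_j\le\Cen_G(M_i)=G_{(a_i)}$. So the orbit length $e_jt_j$ divides $n/a_i$, which is the third condition. Since $M_j\not\le G_{(a_j)}$, we also get $a_j\nmid a_i$. By Lemma~\ref{lem:lattice}\,(ii), the $e_i$ are pairwise coprime. Hence so are the orders of the centres $\Zen(M_i)$, and the central product $M_1\cdots M_r$ is direct.
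\end{proof}

For Theorem~\ref{thm:subnormal} we also need to control the Fitting subgroup $\Fit(G)$.

\begin{lemma}\label{lem:fitting}
Suppose that $Q=\Op_p(G)$ is semiregular, and let $m=|Q|$. Then either $Q\le K$, or $p=2$, $n/m$ is odd, and $Q$ lies in a normal subgroup $L\cong\PSL(2,3)$ or $\SL(2,3)$ of $G$ such that
\[\Zen(L)\le K,\qquad |K:\Cen_K(L)|=4,\qquad G/\Cen_G(L)\cong\Sym_4.\]
\end{lemma}

\begin{proof}
Let $V=Q_1/Q_2$ be a chief factor of $G$ inside $Q$, of order $p^b$. It permutes regularly the $Q_2$-orbits contained in a $Q_1$-orbit, and a generator of $K[|Q_1|]$ induces on them a $p^b$-cycle normalizing $V$. So $\AGL(b,p)\le\GL(b+1,p)$ has an element of order $p^b$. This forces $p^{b-1}\le b$, so that $|V|=p$ or $4$.

Let $M=G_{(n/m)}$, which contains $Q$ and $K[m]$. Let $M_0$ consist of the elements of $M$ which centralize all factors of a $G$-chief series of $Q$; then $Q\le M_0\lhd G$. The group $M_0$ induces a $p$-group on $Q$. Also $\Cen_M(Q)$ is a $p$-group, since on each $Q$-orbit it centralizes a regular $p$-group. Hence $M_0=Q$, and $M/Q$ embeds in the product of the groups $\Aut(V)$, each of which is $\ZZ_{p-1}$ or $\Sym_3$.

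Suppose that $Q\ne K[m]$. It follows that $p=2$, $K\cap Q=K[m/2]$, and $|M/Q|$ is even. As $\Op_2(M/Q)=1$, the order of $M/Q$ is divisible by $3$. Thus $Q$ is a $2$-group with a cyclic subgroup of index $2$ and an automorphism of order $3$, so $Q\cong\ZZ_2^2$ or $\mathrm Q_8$. Therefore $M/Q\cong\Sym_3$. The preimage $L$ of $\Alt_3$ is normal in $G$ and isomorphic to $\PSL(2,3)$ or $\SL(2,3)$, and $\Zen(L)=\Phi(Q)<K[m/2]$.

A generator of $K[m]$ inverts $L/Q$, and its square does not centralize $L$. So it induces an element of order $4$ in $\Aut(L)\cong\Sym_4$, and $G/\Cen_G(L)\cong\Sym_4$. A cyclic subgroup of order $4$ is self-centralizing in $\Sym_4$. Hence $\Cen_K(L)=K[n/4]$ and $K=K[m]K[n/4]$, which shows that $n/m$ is odd.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:subnormal}]
The hypothesis passes to $G/N$, so no nontrivial subnormal subgroup of $G$ fixes a point. Thus $\Fit(G)$ is semiregular, and by Lemma~\ref{lem:component} every component is normal.

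Let $L_1,\dots,L_r$ be the components, together with the group $L$ of Lemma~\ref{lem:fitting} if it occurs; for the latter we put $e=4$ and $t=m/4$. These groups centralize each other. If $L$ occurs and $L_i$ is a component, then $Q\le\Cen_G(L_i)=G_{(e_i)}$, so $e_i$ divides the odd number $n/m$. Hence the $e_i$ are pairwise coprime. As $|\Zen(L_i)|$ divides $e_i$, the product $E=L_1\cdots L_r$ is direct. As $|K:\Cen_K(L_i)|=e_i$, the group $K_0=\Cen_K(E)$ has index $e_1\cdots e_r$ in $K$.

Let $C=\Cen_G(E)$. It has no components, so $\Cen_C(\Fit(C))\le\Fit(C)$. By Lemma~\ref{lem:fitting}, $\Fit(C)=\Fit(G)\cap C\le K_0$. Since $K_0$ is abelian, we obtain $K_0=\Fit(C)\lhd G$ and $\Cen_C(K_0)=K_0$. Therefore the natural homomorphism
\begin{equation}\label{eq:map}
G\to P_1\times\dots\times P_r\times\Aut(K_0),\quad\mbox{where $P_i=G/\Cen_G(L_i)$},
\end{equation}
has kernel $K_0$.

Let $T_i$ and $C_i$ be the images of $L_i$ and $K$ in $P_i$. Both $P_i$ and $T_iC_i$ are primitive c-groups of degree $e_i$. By Theorem~\ref{thm:primitive}, $T_iC_i$ is normal in $P_i$, with cyclic quotient $\calO_i$. Since the orders $e_i$ of the $C_i$ are pairwise coprime, the image of $EK$ under \eqref{eq:map} is $T_1C_1\times\dots\times T_rC_r$. So $EK\lhd G$, and $G/EK$ embeds in $\calO_1\times\dots\times\calO_r\times\Aut(K_0)$.

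Finally, $R\le EK$ contains $K$ and all components. If $L$ occurs, then $R\cap L$ is normal in $L$ and contains $[L,K]\not\le Q$, so $L\le R$. Thus $R=EK$.
\end{proof}

\begin{remark}\label{rem:Hall}
Let $H$ be a Hall $\pi$-subgroup. Subnormal $\pi$-subgroups lie in $\Op_\pi(G)=N$, so Theorem~\ref{thm:subnormal} applies; again let $N=1$. The Sylow subgroups for primes dividing $n$ are cyclic, so no $L_i$ is solvable. The point stabilizer of $P_i$ is the image of $H$, and so has order coprime to $n$. Both $t_i$ and $|T_iC_i:T_i|$ divide this order as well as $n$, and hence equal $1$. Therefore $L_i=T_i$ and $R=T_1\times\dots\times T_r\times K_0$, and $T_1,\dots,T_r$ form a Hall family. This is the decomposition \eqref{eq:Hall}.
\end{remark}

\begin{proof}[\bf Proof of Corollary~\ref{cor:solvable}]
Let $H$ be solvable. Then $N$ lies in the solvable radical $S$ of $G$, so we may still assume that $N=1$. Let $I_0$ be the set of $a\in I$ with $P(a)$ nonsolvable. For $a\in I_0$, the point stabilizer of $G/G_{(a)}$ on $\ZZ_a$ is the image of $H$, and so is solvable. By Lemma~\ref{lem:kernel}, $k(a)=1$ and $G/G_{(a)}=P(a)$. By Theorem~\ref{thm:primitive}, $\PGL(d,q)\le P(a)\le\PGaL(d,q)$ with $(d,q)$ as in the statement. As $k(a)=1$ for all $a\in I_0$, no member of $I_0$ divides another, so their degrees are pairwise coprime by Lemma~\ref{lem:lattice}\,(ii).

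The radical $S$ is the intersection of the centralizers of the nonabelian chief factors. By Lemma~\ref{lem:chief}, $G/S$ thus embeds in $\prod_{a\in I_0}P(a)$ and has the same nonabelian composition factors as this product. So it contains $\prod_{a\in I_0}T(a)$. By coprimality, the image of $K$ is the product of its projections $C(a)$. Each group $T(a)C(a)$ contains the corresponding $\PGL(d,q)$ by Theorem~\ref{thm:primitive}, so $G/S$ has the stated form.

Conversely, a group $X$ of this form has trivial solvable radical. In its action on the product of the projective spaces, the point stabilizer is solvable, and a product of Singer subgroups is cyclic and regular.
\end{proof}

\section{Constructions of cyclic factorizations}

We now construct the groups required for Theorem~\ref{thm:converse} and Proposition~\ref{prop:extend}. On $\ZZ_n$ we keep the notation $c$, $K$ and $K[m]$ of Section~\ref{sec:2}.

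\begin{proof}[\bf Proof of Theorem~\ref{thm:converse}\,(1)]
Let $P(a)$ act on $\ZZ_{e(a)}$ so that it contains $y\mapsto y+1$, and let $W$ be as in Lemma~\ref{lem:embed}. Then $c\in W$, so $W$ is a c-group, and its divisor lattice $\calD'$ contains $\calD$.

Fix $a\in I$, and put $k=k(a)$ and $B=k\ZZ_a$. The group induced by $W$ on $\ZZ_a$ lies between $P(a)^k$ and $P(a)\wr\Sym_k$. Let $m\in\calD'$ be a proper divisor of $a$, and pick $z\ne0$ in the block $m\ZZ_a$. If $z\in B$, then $B\subseteq m\ZZ_a$ because $P(a)$ is primitive. If $z\notin B$, then the copy of $P(a)$ supported on $B$ fixes $z$, hence fixes the block $m\ZZ_a$, and again $B\subseteq m\ZZ_a$. So $m\mid k$.

Thus $a$ is irreducible in $\calD'$, with the same $k(a)$ and the same primitive group $P(a)$. Since $\prod_{a\in I}e(a)=n$, Lemma~\ref{lem:lattice}\,(i) shows that $\calD'$ has no other irreducible members. Hence $\calD'=\calD$.
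\end{proof}

\begin{example}\label{ex:basic}
For each triple $(L,e,t)$ in Hypothesis~\ref{hypo}, the group $L$ has a faithful transitive action of degree $et$ which is normalized by a regular cyclic group $C$ with $|\Cen_C(L)|=t$.

In the second row, let $U$ have index $t$ in $\FF_q^\times$, let $\SL(d,q)$ act on $\FF_{q^d}^\times/U$, and let $C=\FF_{q^d}^\times/U$ act by multiplication. In the other rows, if $t=1$, take the natural action of degree $e$, with $C$ generated by an $e$-cycle normalizing $L$. If $t=2$, let $L=\SL(3,2)$ or $\Mat_{11}$ act on the cosets of $\Alt_4<\Sym_4$ or $\Alt_6<\Mat_{10}$, respectively. The centralizer of $L$ in $\Sym_{2e}$ has order $2$, and $C$ is generated by it and an element of $L$ of order $e$.
\end{example}

\begin{proof}[\bf Proof of Theorem~\ref{thm:converse}\,(2)]
Fix $i$ and omit it from the notation. Let $\Delta$ and $B$ be the subgroups of $\ZZ_n$ of orders $et$ and $n/ek$. By \eqref{eq:num}, $|\Delta\cap B|=t$ and $\Delta+B=k\ZZ_n$. Let $L$ act on $\Delta$ as in Example~\ref{ex:basic}, with $C$ the group of translations. Extend the action to $\ZZ_n$ by setting
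\[(x+y)^g=x^g+y\quad\mbox{for $x\in\Delta$, $y\in B$, $g\in L$},\]
and fixing all points outside $k\ZZ_n$. This is well defined, since $L$ commutes with the translations by $\Delta\cap B$.

Now $L$ is normalized by $K[et]$ and centralized by $K[n/ek]$, and the product of these two groups is $K[n/k]$. So $L$ has $k$ conjugates under $K$. They have disjoint supports, and generate a group $M=L^k$. The orbits of $M$ are the cosets of $\Delta$, and $\Cen_K(M)=K[n/ek]$.

Restore the subscripts, and let $g\in M_i$ and $h\in M_j$ with $i\ne j$. Write $z^g=z+\alpha(z)$ and $z^h=z+\beta(z)$. Then $\alpha$ takes values in $\Delta_i$ and is constant on the cosets of $B_i$, and similarly for $\beta$. The last condition in \eqref{eq:num} says that $\Delta_i\le B_j$ and $\Delta_j\le B_i$. Hence
\[z^{gh}=z+\alpha(z)+\beta(z)=z^{hg}.\]
So the $M_i$ centralize each other, and are normal in the c-group $G=M_1\cdots M_rK$. As $G/M_1\cdots M_r$ is cyclic, $\Lay(G)=M_1\cdots M_r$, with the prescribed parameters.
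\end{proof}

Part~(3) takes several steps. Let $\calV$ be the class of groups $X$ for which there is an epimorphism from a c-group onto $X$ whose kernel contains a regular cyclic subgroup. Clearly $\calV$ is closed under quotients, and by taking preimages we see that it is closed under subgroups.

\begin{lemma}\label{lem:wreath}
Let $X\in\calV$, and let $Y\le X\wr\Sym_k$ contain a $k$-cycle $\sigma$ of the top group $\Sym_k$. Then every quotient of $Y$ in which $\sigma$ has trivial image lies in $\calV$. In particular, $\calV$ is closed under direct products.
\end{lemma}

\begin{proof}
Let $G\to X$ be an epimorphism, where $G$ has degree $n$ and the kernel contains an $n$-cycle $c$. In the imprimitive action of $G\wr\Sym_k$, the element $(c,1,\dots,1)\sigma$ is an $nk$-cycle, and its image in $X\wr\Sym_k$ is $\sigma$. So the preimage of $Y$ is a c-group, and the first statement follows. For the second, let $G_1$ be a c-group of degree $k$ showing that $X_1\in\calV$, and take $Y=X\times G_1$, with $X$ embedded diagonally in the base group.
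\end{proof}

We use the following theorem of Leedham-Green and Weiss, see \cite{Camina}: every finite $p$-group embeds in the Nottingham group, the group of power series $x+a_2x^2+a_3x^3+\cdots$ over $\FF_p$ under substitution.

\begin{lemma}\label{lem:pgroups}
Every finite $p$-group lies in $\calV$.
\end{lemma}

\begin{proof}
A finite subgroup of the Nottingham group acts faithfully on $\FF_p[x]/(x^m)$ for large $m$. So it suffices to show that $\Gamma=\Aut(\FF_p[x]/(x^m))$ lies in $\calV$ for $m\ge2$.

Let $\Lambda$ be the ring of $p$-adic integers. The series $f\in\Lambda[[x]]$ with $f(0)\in p\Lambda$ and $f'(0)\in\Lambda^\times$ form a profinite group $\calA$ under substitution, namely the group of continuous automorphisms of the $\Lambda$-algebra $\Lambda[[x]]$. Reduction modulo $(p,x^m)$ is a continuous epimorphism $\theta\colon\calA\to\Gamma$, and $x+p\in\ker\theta$.

The group $\calA$ acts on $p\Lambda$ by evaluation. The action is faithful, since a nonzero series in $\Lambda[[x]]$ has only finitely many zeros in $p\Lambda$, by the Weierstrass preparation theorem. It preserves congruence modulo $p^j$; let $\calA_j$ be the kernel of the action on the finite set $p\Lambda/p^j\Lambda$. Then $\calA/\calA_j$ is a c-group, in which $x+p$ generates a regular cyclic subgroup. The closed subgroups $\calA_j$ form a descending chain with trivial intersection, and $\ker\theta$ is open. By compactness, $\calA_j\le\ker\theta$ for some $j$. So $\theta$ factors through $\calA/\calA_j$, and $\Gamma\in\calV$.
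\end{proof}

\begin{lemma}\label{lem:supersolvable}
Every finite supersolvable group lies in $\calV$.
\end{lemma}

\begin{proof}
We first treat the group of upper triangular matrices in $\GL(m,p)$. For $0\le j\le m$, let $B_j$ be the subgroup of those matrices whose last $m-j$ diagonal entries are $1$. By Lemma~\ref{lem:pgroups}, $B_0\in\calV$. Assume that $B_{j-1}\in\calV$, and write matrices in blocks of sizes $j$ and $m-j$.

View the base group of $B_{j-1}\wr\Sym_p$ as the group of functions $\FF_p\to B_{j-1}$. Let $Y_0$ be the set of functions $f$ of the following form, with $A,C,C',D$ independent of $x$, and define $\psi$ on $Y_0$ as shown:
\[f(x)=\begin{pmatrix}A&xC+C'\\0&D\end{pmatrix},\qquad \psi(f)=\begin{pmatrix}A&C\\0&D\end{pmatrix}.\]
Block multiplication shows that $Y_0$ is a subgroup, and that $\psi\colon Y_0\to B_{j-1}$ is an epimorphism.

An element $g\colon x\mapsto\lambda x+\mu$ of $\AGL(1,p)\le\Sym_p$ acts by $f^g(x)=f(x^{g^{-1}})$. It normalizes $Y_0$, keeps $A$ and $D$, and replaces $C$ by $\lambda^{-1}C$. Thus
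\[\psi(f^g)=z_\lambda^{-1}\psi(f)z_\lambda,\quad\mbox{where $z_\lambda=\mathrm{diag}(\lambda I_j,I_{m-j})$}.\]
So $fg\mapsto\psi(f)z_\lambda$ is a homomorphism from $Y_0{:}\AGL(1,p)$ onto $B_j$. Its kernel contains the $p$-cycle $x\mapsto x+1$, and hence $B_j\in\calV$ by Lemma~\ref{lem:wreath}. By induction, $B_m\in\calV$.

Now let $X$ be supersolvable, and let $p$ divide $|X|$. The intersection of the centralizers of the chief factors of order $p$ is $\Op_{p',p}(X)$, see \cite[VI.5.4]{Huppert}. So $X/\Op_{p'}(X)$ is an extension of a $p$-group by an abelian group of exponent dividing $p-1$. All its irreducible modules over $\FF_p$ therefore have dimension $1$, and its regular representation embeds it in some $B_m$. The subgroups $\Op_{p'}(X)$ intersect trivially, so $X$ embeds in a direct product of members of $\calV$. By Lemma~\ref{lem:wreath}, $X\in\calV$.
\end{proof}

It remains to arrange that the kernel is exactly the normal closure of the cycle.

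\begin{proof}[\bf Proof of Theorem~\ref{thm:converse}\,(3)]
Let $X$ be supersolvable. By Lemma~\ref{lem:supersolvable}, $X\cong G/S$, where $G$ is a permutation group and $S$ contains a full cycle $c$. Let $k\ge5$ be a multiple of $|S|$. In $G\wr\Sym_k$, let $D$ be the diagonal copy of $G$, let $c^*=(c,1,\dots,1)\sigma$ with $\sigma$ a $k$-cycle, and put
\[V=\{(s_1,\dots,s_k)\in S^k\mid s_1\cdots s_k\in S'\},\qquad G^*=\la V,\Alt_k,D,c^*\ra.\]
Then $c^*$ is a full cycle; let $R^*$ be its normal closure in $G^*$. We have $D\le G^*\le(S\wr\Sym_k)D$, and factoring out $S\wr\Sym_k$ gives an epimorphism $G^*/R^*\to X$.

Let $1\ne\tau\in\Alt_k$ fix the first coordinate. Then $R^*$ contains $[c^*,\tau]=[\sigma,\tau]$, a nontrivial element of $\Alt_k$, and so $\Alt_k\le R^*$. For $s\in S$, the commutator of $(s,1,1,s^{-1},1,\dots,1)\in V$ with $(1\,2\,3)$ is $(s^{-1},s,1,\dots,1)$. These elements and their $\Alt_k$-conjugates generate $V$: their commutators generate $(S')^k$, and modulo $(S')^k$ the claim is clear. Thus $V\le R^*$, and $G^*=R^*D$. By the choice of $k$, the diagonal copy of $S$ lies in $V$. Hence $|G^*/R^*|\le|G/S|$, and so $G^*/R^*\cong X$.

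Finally, consider $\Alt_5\wr G^*$ in its imprimitive action, with the full cycle $\rho=(u,1,\dots,1)c^*$, where $u$ is a $5$-cycle. The base group is the unique minimal normal subgroup, and it is nonabelian. So $\la\rho\ra$ is core-free, and its normal closure is the preimage of $R^*$. This is a skew product with $N=1$ and $\calO\cong X$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:extend}]
Let $T_1,\dots,T_r$ be a Hall family, and put $n=e_1\cdots e_r$. By Remark~\ref{rem:Hall} applied to $T_i$, each pair $(T_i,e_i)$ appears in Theorem~\ref{thm:primitive}. In particular, $3$ divides every $|T_i|$. Also $n$ is odd, since a nonabelian simple group has noncyclic Sylow $2$-subgroups.

If $3\mid e_i$, then $3\nmid|H_i|$, and the list gives $T_i=\PSL(2,q)$ with $e_i=q+1$; thus $q=2^f$ with $f$ odd. Conversely, for this group $e_i=2^f+1$ is divisible by $3$, which forces $r=1$. This proves the first statement, and shows that $3\nmid n$ for all other families.

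Assume that $3\nmid n$. By Dirichlet's theorem, there are infinitely many primes $q\equiv2\pmod3$ such that $q$ is a primitive root modulo each prime dividing $n$, and $q\equiv1$ modulo each prime which divides $|T_1|\cdots|T_r|$ but not $3n$. Let $T=\PSL(3,q)=\PGL(3,q)$ and $e=q^2+q+1$. Then $T$ has a cyclic factorization of degree $e$, whose point stabilizer has order $q^3(q-1)^2(q+1)$ coprime to $e$.

For a prime $\ell\mid n$, the order of $q$ modulo $\ell$ is $\ell-1\ge4$, so $\ell$ does not divide $|T|=q^3(q^2-1)(q^3-1)$. Moreover, $e\equiv1\pmod 3$, and $e\equiv3$ modulo each of the remaining primes dividing $|T_1|\cdots|T_r|$. Hence $T_1,\dots,T_r,T$ is a Hall family. Since $3\nmid ne$, the construction can be repeated.
\end{proof}

\end{document}
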